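\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}

\title[Holonomy of complete intersection CY manifolds]{Holonomy of complete intersection Calabi--Yau manifolds with respect to globally generated vector bundles}
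\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a Calabi--Yau manifold cut out by a globally generated vector bundle on a projective manifold of Picard number one is an abelian variety, is irreducible symplectic, or has holonomy $SU(d)$. We then determine which case occurs, in every dimension $d\ge3$, for all homogeneous bundles on Grassmannians and for completely reducible ones on generalized Grassmannians. Apart from hyperelliptic Jacobians and the $4$-folds of Beauville--Donagi and Debarre--Voisin, every component is simply connected with holonomy $SU(d)$.
\end{abstract}
\maketitle

\section{Introduction}

By a \emph{Calabi--Yau manifold} we mean a projective manifold with vanishing first Chern class. By the Beauville--Bogomolov theorem \cite{Bea}, a connected one has a finite \'etale cover which is a product of an abelian variety, irreducible symplectic manifolds, and simply connected manifolds with holonomy $SU(m)$, $m\ge3$. For any construction of Calabi--Yau manifolds, one would like to know this decomposition.

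Let $\cF\neq0$ be a vector bundle on a connected projective manifold $X$. A \emph{complete intersection} with respect to $\cF$ is a non-empty zero locus of a section transversal to the zero section. We write $\cS$ and $\cQ$ for the tautological subbundle and quotient bundle on the Grassmannian $G(k,n)$.

Building on K\"uchle's work \cite{Kuc}, Inoue, Ito and Miura \cite[Theorem 1.1]{IIM} listed the complete intersection Calabi--Yau $3$-folds for direct sums of irreducible homogeneous bundles on $G(k,n)$, $1<k<n-1$. One of their $33$ families is disconnected, one consists of abelian $3$-folds, and all but the latter satisfy $h^1(\cO)=h^2(\cO)=0$. These properties were computed family by family. We first show that a statement of this kind holds in every dimension, with no homogeneity assumption on $X$ or $\cF$.

\begin{thm}\label{thm:general}
Let $\cF$ be a globally generated vector bundle on a projective manifold $X$ of Picard number one. Let $Z$ be a connected component of a complete intersection Calabi--Yau $d$-fold with respect to $\cF$, where $d\ge2$. Then one of the following holds:
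\begin{enumerate}
\item $Z$ is an abelian variety;
\item $Z$ is an irreducible symplectic manifold;
\item $d\ge3$ and the holonomy group of $Z$ is $SU(d)$.
\end{enumerate}
In case $(3)$ we have $h^p(\cO_Z)=0$ for $0<p<d$, and $\pi_1(Z)$ is finite, and trivial if $d$ is even.
\end{thm}

Thus products, their \'etale quotients, and flat manifolds other than tori never occur. For homogeneous bundles we can decide among the three cases and also determine the fundamental group.

\begin{thm}\label{thm:main}
Let $X=G/P$, where $G$ is simple and simply connected and $P$ is a maximal parabolic subgroup. Let $\cF$ be a homogeneous vector bundle on $X$, assumed completely reducible if $G$ is not of type $A$. Let $Z$ be a complete intersection Calabi--Yau $d$-fold with respect to $\cF$, where $d\ge3$.
\begin{enumerate}
\item Every connected component of $Z$ is simply connected with holonomy $SU(d)$, unless $Z$ belongs to Table \ref{tb:exc} up to the identifications of Remark \ref{rmk:natural}.
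\item Suppose that $X=G(k,n)$ and that $(X,\cF)$ is reduced in the sense of that remark. Then $Z$ has two connected components if $n=2k$ and $\Sym^2\cS^*$ or $\Sym^2\cQ$ is a summand of $\cF$. Otherwise $Z$ is connected.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{cllcl}
\toprule
 & $X$ & $\cF$ & $\dim Z$ & Description\\
\midrule
(a) & $G(d,2d+2)$ & $(\Sym^2\cS^*)^{\oplus2}$ & $d$ & hyperelliptic Jacobian \cite{Re}\\
(b) & $G(2,6)$ & $\Sym^3\cS^*$ & $4$ & irreducible symplectic \cite{BD}\\
(c) & $G(4,10)$ & $\wedge^3\cQ$ & $4$ & irreducible symplectic \cite{DV}\\
\bottomrule
\end{tabular}
\medskip
\caption{The exceptions}\label{tb:exc}
\end{table}

Lemma \ref{lem:split} shows in addition that the list in \cite{IIM} remains complete when all homogeneous bundles are allowed.

Earlier classifications concern completely reducible bundles and $d\le4$. Benedetti \cite{Ben} treated $2\le d\le4$ on ordinary and isotropic Grassmannians. On exceptional Grassmannians, the case $d=3$ is due to Ito, Miura, Okawa and Ueda \cite{IMOU}, and the case $d=4$ to Lee and Park \cite{LP}, who point to a parallel analysis in Benedetti's thesis. In particular, \cite{Ben,LP} show that (b) and (c) are the only irreducible symplectic $4$-folds for such bundles. In arbitrary dimension, Debarre and Manivel \cite{DM} proved connectedness and Lefschetz theorems for $\cF=\bigoplus\Sym^{a_i}\cS^*$. Our proofs do not use the lists in low dimensions, and we do not enumerate the families for larger $d$.

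Two points are left open. We do not know whether $\pi_1(Z)$ can be non-trivial in Theorem \ref{thm:general}\,(3) for odd $d$. Also, for homogeneous bundles outside type $A$ which are not completely reducible, Theorem \ref{thm:general} applies, but we do not determine which of its cases occurs.

Section \ref{sec:general} proves Theorem \ref{thm:general} by showing that monodromy cannot permute the Beauville--Bogomolov factors. Section \ref{sec:lef} gives a Lefschetz theorem for homotopy groups, which reduces Theorem \ref{thm:main} to numerical inequalities. These are checked for ordinary, isotropic and exceptional Grassmannians in Sections \ref{sec:A}, \ref{sec:BCD} and \ref{sec:EFG}. The ground field is $\C$ unless stated otherwise.

\section{Irreducibility of the Beauville--Bogomolov decomposition}\label{sec:general}

In this section, we prove Theorem \ref{thm:general}.

\subsection{The universal zero locus}
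A globally generated bundle with numerically trivial determinant is trivial, and then a transversal section has no zeros. Hence $\det\cF$ is ample. By adjunction, $K_X+\det\cF$ is numerically trivial on $Z$, and therefore on $X$. Thus $X$ is Fano. In particular $X$ is simply connected, $\Pic X=\mathbb ZH$ with $H$ ample, and $\det\cF=-K_X$.

Set $W=H^0(X,\cF)$ and
\[
I=\{(x,s)\in X\times W\mid s(x)=0\}.
\]
This is a vector bundle over $X$. So $I$ is smooth and simply connected, and $\Pic I=\mathbb ZH$. Its canonical bundle is trivial by adjunction. Let $g\colon I\to B$ be the Stein factorization of $I\to W$. The variety $B$ is normal and affine, with $\cO(B)=\cO(I)$.

Let $Z_0$ be the generic fiber of $g$, defined over $K_0=\C(B)$. The components of the transversal zero loci form a smooth projective family over an open subset of $B$. The conclusion of Theorem \ref{thm:general} is invariant under deformation, and the geometric generic fiber is isomorphic as a scheme to a very general fiber. So it suffices to treat the geometric generic fiber. All algebraically closed fields that occur in the argument are abstractly isomorphic to $\C$.

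\begin{lem}\label{lem:reduced}
If a prime divisor $E\subset I$ does not dominate $B$, then $D=g(E)$ is a prime divisor and $g^{-1}(D)=E$ as schemes.
\end{lem}

\begin{proof}
The class of $E$ is a multiple of $H$ which is trivial on $Z_0$, so it is zero. Hence $E$ is the divisor of a function $\phi\in\cO(I)=\cO(B)$. A function on $B$ vanishes on $D$ if and only if it is divisible by $\phi$, and the lemma follows.
\end{proof}

\subsection{The action on the factors}\label{ss:factors}
A sufficiently small characteristic open subgroup of the geometric fundamental group of $Z_0$ defines a Galois cover
\[
\tilde Z=A\times\prod\nolimits_jY_j\longrightarrow Z_0\otimes\overline{K}_0,
\]
where $A$ is abelian and each $Y_j$ is simply connected with irreducible holonomy. The Galois group $\Gamma$ acts on the Albanese variety $A$ of $\tilde Z$ by group automorphisms. For a primitive central idempotent $e\in\Q[\Gamma]$, let $A_e\subset A$ be the image of a positive multiple of $e$ lying in $\mathbb Z[\Gamma]$. Then $\prod A_e\to A$ is an isogeny. We call the non-zero $A_e$ and the $Y_j$ the \emph{factors}, and denote all of them by $Y_i$, $i\in\Sigma$. They give a decomposition $T_{\tilde Z}=\bigoplus_{i\in\Sigma}\cT_i$.

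The simply connected factors have simple tangent bundles, no vector fields and no $1$-forms. By the K\"unneth formula, the pullbacks of $T_A$ and of the $T_{Y_j}$ are therefore cut out by the primitive central idempotents of $\operatorname{End}(T_{\tilde Z})$. Consequently every semilinear automorphism of $\tilde Z$ which normalizes $\Gamma$ permutes the $\cT_i$. In this way the \'etale fundamental group $\pi_1(Z_0)$ acts on $\Sigma$.

\begin{prop}\label{prop:trivial}
The action of $\pi_1(Z_0)$ on $\Sigma$ is trivial.
\end{prop}

We shall test the action on points $z\in Z_0(K)$, for extensions $K$ of $K_0$. Choose a $\overline K$-point $\tilde z$ of $\tilde Z$ over $z$, and use it to fix the origin of $A$. Then $\Gal(\overline K/K)$ acts on $\tilde Z_{\overline K}$, fixing $\tilde z$ and permuting the factors through $\tilde z$. This action lifts to $\prod_{i\in\Sigma}Y_i$. Hence this product descends to a finite \'etale cover $\hat Z\to Z_0\otimes K$ with a $K$-point over $z$.

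The next lemma is the main step. The length $\ell$ in its proof plays the role of the base change conductor in the theory of N\'eron models \cite{HN}; compare also the use of ages in \cite{KL}.

\begin{lem}\label{lem:local}
Let $\mathcal Z\to C$ be a projective surjective morphism from a smooth variety with trivial canonical bundle to a smooth curve, over an algebraically closed field $\Bbbk$ of characteristic zero. Assume that the fiber over $0\in C$ is reduced, and let $K=\Bbbk((t))$ be the completion of $\Bbbk(C)$ at $0$. Let $\pi\colon\hat Z\to\mathcal Z_K$ be a finite \'etale cover with a $K$-point $\hat z$. If $\hat Z_{\overline K}$ is a product of positive-dimensional varieties which are permuted by $\Gal(\overline K/K)$, then each of them is Galois stable.
\end{lem}

\begin{proof}
Suppose that $Y_1,\dots,Y_m$ is an orbit with $m\ge2$, and let $Y_0$ be the product of the other factors. The varieties $Y_0,\dots,Y_m$ and the projections $p_i$ onto them are defined over $L=\Bbbk((s))$, where $s^m=t$.

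The point $\pi(\hat z)$ extends to a section over $\Bbbk[[t]]$. Since $\mathcal Z$ is smooth, the morphism $\mathcal Z\to C$ is smooth along this section. Choose formal coordinates $(t,x_1,\dots,x_d)$ in which the section is $x=0$. By Abhyankar's lemma, every connected finite \'etale cover of $\Spec\Bbbk[[t,x]][1/t]$ is obtained by taking a root of $t$. As $\pi$ has a section over $x=0$, the coordinate map lifts to
\[
u\colon\Spec\Bbbk[[t,x]][1/t]\longrightarrow\hat Z,\qquad u(0)=\hat z.
\]

Write $T_{\hat z}\hat Z\otimes_KL=\bigoplus_{i=0}^mT_i$ according to the factors. Let $\Lambda$ be the $\Bbbk[[s]]$-lattice spanned by the vectors $\partial/\partial x_a$, and let $\Lambda_i$ be its projection to $T_i$. Put $\Lambda^+=\bigoplus\Lambda_i\supset\Lambda$, and let $\ell$ be the length of $\Lambda^+/\Lambda$. The group $\Gal(L/K)$ acts linearly on $\Lambda^+/s\Lambda^+$ and permutes $m$ non-zero summands cyclically. So the invariant subspace has codimension at least $m-1$. The image of $\Lambda$ is spanned by invariant vectors, whence
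\begin{equation}\label{eq:length}
\ell\ge m-1.
\end{equation}

Lifting a basis of $\Lambda_i$ to $\Lambda$ gives a matrix $M_i$ over $\Bbbk[[s]]$ with $d$ rows and $\dim Y_i$ columns. Take $d$ variables $y=(y^{(0)},\dots,y^{(m)})$, grouped accordingly, and define
\[
\Phi\colon\Spec\Bbbk[[s,y]][1/s]\longrightarrow\mathcal Z,\qquad
\Phi(y)=\pi\bigl(p_0u(M_0y^{(0)}),\dots,p_mu(M_my^{(m)})\bigr).
\]
Then $\Phi^*t=s^m$. By properness, $\Phi$ extends over the discrete valuation ring $R=\Bbbk[[s,y]]_{(s)}$. Let $\Omega$ generate the canonical bundle of $\mathcal Z$, and write $\Phi^*\Omega=J\,ds\wedge dy_1\wedge\dots\wedge dy_d$. We have
\[
J\in\Bbbk[[s,y]][1/s]\cap R=\Bbbk[[s,y]].
\]
Along $y=0$, the map $\Phi$ is the given section, and the vectors $\partial/\partial y_a$ are sent to a basis of $\Lambda^+$. Since $\Omega$ is a unit times $dt\wedge dx_1\wedge\dots\wedge dx_d$, the series $J(s,0)$ has order $m-1-\ell$. By \eqref{eq:length} this order is zero, so $J$ is a unit.

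Thus the differential of $\Phi$ is invertible at the closed point of $\Spec R$. Let $\eta\in\mathcal Z$ be the image of this point. The $\partial/\partial y_a$ induce $d$ linearly independent derivations $\Bbbk(\eta)\to R/sR$. Hence $\eta$ is a generic point of the fiber over $0$. This fiber is reduced, so $dt\ne0$ at $\eta$. But $\Phi^*dt=ms^{m-1}ds$ vanishes modulo $s$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trivial}]
Let $Z_\Sigma\to Z_0$ be the finite \'etale cover defined by $\Sigma$. Since $I$ is smooth and simply connected, purity of the branch locus reduces us to showing that this cover is unramified along every prime divisor $E\subset I$. This is clear if $E$ dominates $B$.

Otherwise let $D=g(E)$. Choose functions $u_1,\dots,u_b$ on $B$ which restrict to a transcendence basis of $\C(D)$, and let $\Bbbk$ be the algebraic closure of $\C(u_1,\dots,u_b)$. Base change $I\to B\to\mathbb A^b$ to $\Spec\Bbbk$, and take the component of the base containing a point $0$ over the generic point of $D$. We get a morphism $\mathcal Z\to C$ as in Lemma \ref{lem:local}; the fiber over $0$ is reduced by Lemma \ref{lem:reduced}. This base change is a limit of \'etale morphisms, so it does not affect ramification.

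Take a formal section through a smooth point of the fiber. It gives a point $z\in Z_0(\Bbbk((t)))$. Applying Lemma \ref{lem:local} to the cover $\hat Z$ attached to $z$, we see that $Z_\Sigma$ splits completely over $z$. The section is transversal to the fiber, so Abhyankar's lemma shows that $Z_\Sigma$ is unramified along $E$.
\end{proof}

We also need Lutowski's theorem \cite[Theorem 1]{Lut}: \emph{if the rational holonomy representation of a compact flat manifold is isotypic, then the manifold is a torus.}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The pullback of $H$ to $\prod_{i\in\Sigma}Y_i$ has no mixed K\"unneth components. Indeed, such a component would give a $\Gamma$-equivariant homomorphism $A_e\to A_{e'}^\vee$ with $e\ne e'$, which is zero since rational representations of $\Gamma$ are self-dual. Hence on $\tilde Z$ we have $H=\sum h_i$, where the rational divisor class $h_i$ corresponds to an ample class on $Y_i$.

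In $H^1(\tilde Z,\Omega^1)$, the class $h_i$ is the component of $H$ in $H^1(\tilde Z,\cT_i^*)$. By Proposition \ref{prop:trivial} it is invariant under $\pi_1(Z_0)$. Taking a norm, we see that a positive multiple of $h_i$ comes from a line bundle on $Z_0$. This line bundle extends to $I$, so $h_i$ is a multiple of $H$. Therefore there is only one factor.

If this factor is abelian, then $H_1(A,\Q)$ is an isotypic $\Gamma$-module. By Lutowski's theorem, $Z$ is an abelian variety.

Otherwise $\tilde Z$ is simply connected with irreducible holonomy, and $\Gamma=\pi_1(Z)$ acts freely and preserves the holomorphic volume form. Suppose that $\tilde Z$ is symplectic. An element $\gamma\in\Gamma$ multiplies the symplectic form by some $\zeta$ with $\zeta^{d/2}=1$. Its holomorphic Lefschetz number is $1+\bar\zeta+\dots+\bar\zeta^{d/2}\ne0$, so $\gamma=1$. Finally, if $\tilde Z$ has holonomy $SU(d)$, then so does $Z$, because $K_Z$ is trivial. For even $d$ every $\gamma$ has Lefschetz number $2$, and again $\Gamma$ is trivial.
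\end{proof}

\section{A Lefschetz theorem for homogeneous vector bundles}\label{sec:lef}

From now on, $X=G/P_k$ has dimension $N$ and index $\iota$. We number the simple roots $\alpha_i$ and fundamental weights $\varpi_i$ as in Bourbaki, and regard first Chern classes as integers. For a dominant weight $\lambda$, let $\cE_\lambda$ be the irreducible homogeneous bundle with $H^0(\cE_\lambda)^*=V_\lambda$. Its slope is
\begin{equation}\label{eq:slope}
c_1(\cE_\lambda)/\rank\cE_\lambda=(\lambda,\varpi_k)/(\varpi_k,\varpi_k).
\end{equation}

A homogeneous bundle $\cF$ which admits a complete intersection $Z$ is globally generated. Indeed, its sections generate a homogeneous subbundle, whose rank is at least $\codim Z=\rank\cF$. Also $\cF$ has no trivial summand. In this section $\cF$ is such a bundle, completely reducible of rank $r$, and $d=N-r$. The Calabi--Yau condition reads $c_1(\cF)=\iota$.

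Let $\cE$ be a direct summand of $\cF$, not necessarily irreducible. For a $G$-orbit $O\subset X\times X$ and $(x,y)\in O$, put
\[
t_\cE(O)=\dim(\cE_x^*\cap\cE_y^*),\qquad e(O)=\codim O-t_\cF(O),
\]
the intersection being taken in $H^0(\cE)^*$. The number $t_\cE(O)$ is additive in $\cE$, and $e(O)=d$ for the diagonal. For $\cE\neq0$ we define
\[
e_\cE=\min\{e(O)\mid t_\cE(O)>0\}\le d.
\]

\begin{prop}\label{prop:lef}
Let $(s',s'')$ be a general section of $\cF=\cF'\oplus\cE$, with zero locus $Z$, and let $Z'$ be the zero locus of $s'$. Then $\pi_i(Z)\to\pi_i(Z')$ is bijective for $0\le i<e_\cE$.
\end{prop}

The number $d-e_\cE$ is a defect of semismallness, as in the Lefschetz theorems of \cite{GM,dCM}. To treat homotopy groups in higher rank, we use the Morse function of \cite{Gri} and show that its critical points are isolated.

\begin{proof}
We may assume $e_\cE\ge1$. Adding $\cO(1)$ to $\cF'$ lowers $d$ by one and does not change $e(O)$ off the diagonal. By the Lefschetz hyperplane theorem for $Z$ and $Z'$, we may therefore assume $e_\cE=d$.

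Let $W=H^0(\cF)$, and let $W_x\subset W$ consist of the sections vanishing at $x$. Consider
\[
\mathcal C=\{(x,v,\sigma)\mid v=(v',v'')\in\cF_x^*,\ v''\ne0,\ \sigma\in W_x,\ v\circ d_x\sigma=0\}.
\]
We claim that $\dim\mathcal C\le\dim W$. For fixed $(x,v)$, the possible $\sigma$ form a vector space of dimension $\dim W-r-N+\delta$. Here $\delta$ is the dimension of the space of $\xi\in T_xX$ with $v(d_x\sigma(\xi))=0$ for all $\sigma\in W_x$.

Identify $T_xX$ with the nilradical $\mathfrak n^-$ of a parabolic subalgebra opposite to the stabilizer of $x$. The condition on $\xi$ says that $\xi v\in W_x^\perp=\cF_x^*$. In each summand $V_\lambda$ of $W^*$, the fiber $\cE_{\lambda,x}^*$ is the top graded piece, and $\mathfrak n^-$ lowers the degree. So the condition means $\xi v=0$. It implies $v\in\cF_y^*$ for $y=\exp(\xi)x$. Hence $\{y\mid v\in\cF_y^*\}$ has dimension at least $\delta$. The triples $(x,y,v)$ with $v\in\cF_x^*\cap\cF_y^*$ and $v''\neq0$ form a variety of dimension $2N-e_\cE$. We conclude that
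\[
\dim\mathcal C\le(2N-d)+\dim W-r-N=\dim W.
\]

Fix a Hermitian product on $H^0(\cE)$ and give $\cE$ the quotient metric. For $v''\in H^0(\cE)^*$, let $v''^\sharp\in H^0(\cE)$ be the vector representing it. The semialgebraic map
\[
\mathcal C\longrightarrow W,\qquad(x,v,\sigma)\longmapsto\sigma+(0,v''^\sharp)
\]
has finite fibers outside a set of measure zero. The topology of the pair $(Z',Z)$ is the same for all general sections, so we may assume that the fiber over $(s',s'')$ is finite.

Let $x$ be a critical point of $h=\log|s''|^2$ on $Z'\setminus Z$. Decompose $s''=\sigma''+v''^\sharp$ orthogonally, with $\sigma''(x)=0$ and $0\ne v''\in\cE_x^*$. The pointwise norm of $v''^\sharp$ is maximal at $x$. So the differential of $|s''|^2$ at $x$ is $2\operatorname{Re}(v''\circ d_x\sigma'')$. It vanishes on $T_xZ'=\ker d_xs'$, hence $v'\circ d_xs'+v''\circ d_x\sigma''=0$ for some $v'$. Thus $x$ comes from a point of the above fiber, and $h$ has finitely many critical points.

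The quotient metric is Griffiths semipositive. Hence at every point the Levi form of $h$ is non-positive on the subspace $\{\xi\mid\nabla_\xi s''\in\C s''\}$, whose dimension is at least $d+1$. Near each critical point, add to $h$ the real part of a small general linear function of holomorphic coordinates, multiplied by a cutoff function. The new critical points are non-degenerate and lie where the cutoff is constant, so the Levi form there is unchanged. A real Hessian is the sum of the Levi form and the real part of a complex quadratic form. It is therefore non-positive on a real subspace of dimension $d+1$, and the Morse index is at least $d+1$. So $Z'$ is obtained from a tubular neighborhood of $Z$ by attaching cells of dimension at least $d+1$.
\end{proof}

In the rest of the paper we assume $c_1(\cF)=\iota$ and $d\ge3$. We call $\cF$ \emph{good} if $e_\cE\ge\min\{3,d-1\}$ for some non-zero direct summand $\cE$.

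\begin{cor}\label{cor:good}
If $\cF$ is good, then every component of $Z$ is simply connected with holonomy $SU(d)$.
\end{cor}

\begin{proof}
Since $-K_{Z'}=\det\cE|_{Z'}$ is ample, the components of $Z'$ are simply connected and have no holomorphic $2$-forms. By Proposition \ref{prop:lef}, the components of $Z$ are simply connected. If $d\ge4$, then also $H^2(Z')\simeq H^2(Z)$, so $Z$ has no holomorphic $2$-forms. Now apply Theorem \ref{thm:general}.
\end{proof}

Next we compute $t_{\cE_\lambda}$. Let $o\in X$ be the base point. Each orbit $O$ other than the diagonal contains a point $(o,wo)$, with $w$ in the Weyl group, such that $(w\varpi_k,\alpha_i)\ge0$ for $i\ne k$. Write
\[
\varpi_k-w\varpi_k=\sum_{j\in J}c_j\alpha_j,\qquad c_j>0.
\]
We can pass from $\varpi_k$ to $w\varpi_k$ by simple reflections, each of which subtracts a positive multiple of a simple root. Hence $J$ is connected and contains $k$, and $w$ can be taken in the Weyl group of $J$. Let $J^\perp$ be the set of nodes which are neither in $J$ nor adjacent to it.

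\begin{lem}\label{lem:face}
The intersection of the fibers of $\cE_\lambda^*$ at $o$ and $wo$ is zero unless $(\lambda,\alpha_j)=0$ for all $j\in J$. In that case it is the irreducible module with highest weight $\lambda$ of the Levi subgroup with simple roots $J^\perp$.
\end{lem}

\begin{proof}
The two fibers are the sums of the weight spaces of $V_\lambda$ with $(\mu,\varpi_k)=(\lambda,\varpi_k)$ and with $(\mu,w\varpi_k)=(\lambda,\varpi_k)$, respectively. For a weight $\mu$ of the first,
\[
(\mu,w\varpi_k)\le(\lambda,w\varpi_k)=(\lambda,\varpi_k)-\sum_{j\in J} c_j(\lambda,\alpha_j).
\]
Moreover $(\alpha_i,w\varpi_k)$ is positive if $i\notin J$ is adjacent to $J$, and zero if $i\in J^\perp$. So a common weight $\mu$ exists only if $\lambda$ is orthogonal to $J$, and then $\lambda-\mu$ is supported on $J\sqcup J^\perp$. As the Levi factor of type $J$ fixes the highest weight vector, $\lambda-\mu$ is in fact supported on $J^\perp$. Conversely, all such weights occur in both fibers.
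\end{proof}

The bundle $\cE_\lambda$ is ample exactly when $(\lambda,\alpha_k)>0$. In that case $t_{\cE_\lambda}$ vanishes off the diagonal. Thus \emph{$\cF$ is good whenever it has an ample summand.}

For classical groups we use a concavity argument, in the spirit of the dimension count in \cite{DM}.

\begin{lem}\label{lem:concave}
Let $t(j)$ be a sum of functions $\dim S_\lambda\C^{j+c}$ with $c\ge0$, and assume $t(0)=0$. Let $\phi(j)=aj+a'j^2-t(j)$ with $a,a'\in\Q$. For $k\ge2$ and $1\le j\le k$,
\[
\phi(j)\ge\frac{j(k-j)}{k-1}\phi(1)+\frac{j(j-1)}{k(k-1)}\phi(k).
\]
\end{lem}

\begin{proof}
Sorting semistandard tableaux by their set of entries larger than $c$ gives $t(j)=\sum_{s\ge1}b_s\binom js$ with $b_s\ge0$. Each function $\frac1j\binom js=\frac1s\binom{j-1}{s-1}$ is convex on the positive integers. Hence $\phi(j)/j$ is concave, which is the assertion.
\end{proof}

\section{Complete intersections in ordinary Grassmannians}\label{sec:A}

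In this section, we prove Theorem \ref{thm:main} for $X=G(k,n)$. Put $l=n-k$; we may assume $k\le l$. We first remove the hypothesis of complete reducibility, using the description of homogeneous bundles by quivers (cf.\ \cite{OR}).

\begin{lem}\label{lem:split}
A homogeneous bundle of rank at most $kl-3$ on $G(k,n)$ is isomorphic, as a vector bundle, to a direct sum of irreducible homogeneous bundles.
\end{lem}

\begin{proof}
If $k=l=2$, the rank is at most one. If $k=1$, all composition factors are line bundles, and their extensions split. Let $k\ge2$ and $l\ge3$.

Decompose the corresponding $P$-module under the Levi subgroup. Each constituent is a product $A\otimes B$ of modules built from $\cS$ and from $\cQ$. By the rank bound, $A$ or $B$ has dimension one. The nilradical $\cS\otimes\cQ^*$ can map $A\otimes B$ to $A'\otimes B'$ only if $A'\subset A\otimes\cS$ and $B'\subset B\otimes\cQ^*$. So the only possible arrows are
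\[
\cQ(p)\longrightarrow\cS(p)\qquad\text{and}\qquad\cS^*(p)\longrightarrow\cQ^*(p),
\]
each unique up to a scalar.

For $k\ge3$ these arrows are disjoint. For $k=2$ they form paths $\cQ(p)\to\cS(p)\to\cQ^*(p-1)$. The composite action of $\phi,\psi\in\operatorname{Hom}(\cQ,\cS)$ along such a path is the bilinear form $\phi(q)\wedge\psi(q')$, which is not symmetric in $\phi,\psi$. As the nilradical is abelian, the composite of the maps between multiplicity spaces must vanish.

By linear algebra, the module is then a direct sum of irreducible modules and of modules with two constituents joined by one arrow. The latter give $\C^n\otimes\cO(p)$ or $(\C^n)^*\otimes\cO(p)$, which are sums of line bundles.
\end{proof}

\begin{rmk}\label{rmk:natural}
As in \cite{Kuc,IIM}, we identify $G(k,n)$ with $G(l,n)$, and the zero loci of $\cS^*$ and $\cQ$ with $G(k,n-1)$ and $G(k-1,n-1)$. Sums of irreducible bundles restrict to such sums. We may thus assume that $k\le l$ and that neither $\cS^*$ nor $\cQ$ is a summand of $\cF$. We then call $(X,\cF)$ \emph{reduced}. In Section \ref{sec:BCD} we also identify isotropic Grassmannians with the zero loci of $\Sym^2\cS^*$ and $\wedge^2\cS^*$.
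\end{rmk}

Let $(X,\cF)$ be reduced. If $k=1$, then $\cF$ is a sum of ample line bundles and there is nothing more to prove. Assume $k\ge2$. Every irreducible summand is of the form $S_\lambda\cS^*$ or $S_\mu\cQ$. We use the following fact from \cite{AVE}.

\begin{itemize}
\item[$(*)$] A non-trivial irreducible $SL(m)$-module of dimension less than $m^2-1$ is, up to duality, $\C^m$, $\wedge^2\C^m$, $\Sym^2\C^m$, or $\wedge^3\C^m$ with $m=6,7,8$.
\end{itemize}

General sections of $\Sym^2\cQ$ for $l>k$, and of $\wedge^2\cQ$ for $l>k+1$, have no zeros. Combining this with $(*)$ and the bounds $c_1\le n$ and $\rank\le kl-3$, we find that a non-ample summand $S_\mu\cQ$ is one of
\begin{equation}\label{eq:Q}
\begin{gathered}
\wedge^{l-1}\cQ,\qquad\Sym^2\cQ\ \ (l=k),\qquad\wedge^2\cQ\ \ (l\le k+1),\\
\wedge^3\cQ\ \ (l=5,\ k\ge3),\qquad\wedge^3\cQ,\ \wedge^4\cQ\ \ (l=6,\ k\ge4);
\end{gathered}
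\end{equation}
compare \cite[Section 2]{IIM}.

The orbits in $X\times X$ are $O_j=\{\dim(\cS_x\cap\cS_y)=j\}$ for $0\le j\le k$. The summands $S_\lambda\cS^*$ and $S_\mu\cQ$ contribute $\dim S_\lambda\C^j$ and $\dim S_\mu\C^{l-k+j}$ to $t_\cF(O_j)$, and
\[
e(j):=e(O_j)=j(l-k+j)-t_\cF(O_j).
\]
By \eqref{eq:Q} we have $t_\cF(O_0)=0$. So Lemma \ref{lem:concave} gives
\begin{equation}\label{eq:A}
e(j)\ge\frac{j(k-j)}{k-1}e(1)+\frac{j(j-1)}{k(k-1)}d\qquad(1\le j\le k).
\end{equation}

We call an irreducible summand \emph{special} if it contributes to $t_\cF(O_1)$. The special summands are the following, and each contributes $1$.
\[
\begin{array}{c|cccccc}
 &\Sym^a\cS^*&\Sym^2\cQ&\wedge^2\cQ&\wedge^{l-1}\cQ&\wedge^3\cQ&\wedge^3\cQ\\
\hline
\text{when}&a\ge2&l=k&l=k+1&k=2&G(3,8)&G(4,10)\\
c_1&\binom{k+a-1}{k}&k+1&k&l-1&6&10
\end{array}
\]
If $\cF$ has $b$ special summands, then $e(1)=l-k+1-b$. For $l\ge k+2$, each of them has $c_1\ge k+1$. For $l\le k+1$, the bundles $\Sym^a\cS^*$ with $a\ge3$ have $c_1>n$. In that case each special summand has rank $\binom{k+1}2\ge N/2$, so $b\le1$. The four cases below are therefore exhaustive.

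\subsection{The case of \texorpdfstring{$e(1)\ge2$}{e(1) at least 2}}
By \eqref{eq:A} we have $e(j)\ge3$ for $j\ge2$. So $\cF$ is good unless $e(1)=2$ and all its summands are special. Then $l=k+1+b$, and $2k+1+b=n\ge b(k+1)$ gives $b\le2$.

If $b=1$, then $\cF$ is irreducible with $c_1=n=2k+2$, and we get (b) or (c). If $b=2$, the two summands have first Chern classes $k+1$ and $k+2$. This forces $\cF=\Sym^2\cS^*\oplus\wedge^4\cQ$ on $G(2,7)$, which is excluded since it has $d=2$.

\subsection{The case of \texorpdfstring{$e(1)\le1$ and $l\ge k+2$}{e(1) at most 1 and l at least k+2}}
Here $b\ge l-k$, so $k+l\ge(l-k)(k+1)$. It follows that $l=k+2$, $b=2$ and $e(1)=1$, and that $\cF$ is the sum of two special bundles with $c_1=k+1$. A summand $\wedge^3\cQ$ on $G(2,6)$ would give $d\le1$. Hence we get (a).

\subsection{The case of \texorpdfstring{$e(1)=1$ and $l\le k+1$}{e(1)=1 and l at most k+1}}
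Now $(l,b)=(k,0)$ or $(k+1,1)$. Suppose that $\cF$ is not good. Then it has no ample summand, and the conditions $d\ge3$ and $c_1(\cF)=n$ exclude $k=2$.

The right-hand side of \eqref{eq:A}, with $d$ replaced by $3$, is concave in $j$ and exceeds $2$ at $j=3$ and $j=k$. So $e(j)\ge3$ for $j\ge3$, and every summand must contribute to $t_\cF(O_2)$. By $(*)$, a bundle $S_\lambda\cS^*$ with two rows and $|\lambda|\ge3$ has $c_1\ge3k-3/k>n$. Hence each non-special summand is $\wedge^2\cS^*$ or $\wedge^{l-k+2}\cQ$.

If $l=k$, all summands have $c_1=k-1$. Then $k-1$ divides $2k$, so $k=3$ and $d=0$. If $l=k+1$, the non-special summands have total rank at most $\binom{k+1}2-3$. This excludes $\wedge^3\cQ$ and allows at most one copy of $\wedge^2\cS^*$, so $c_1(\cF)\le2k<n$. Both cases are impossible, and $\cF$ is good.

\subsection{The case of \texorpdfstring{$e(1)=0$}{e(1)=0}}
Here $l=k$ and $b=1$. By duality we may write $\cF=\Sym^2\cS^*\oplus\cE$, where $c_1(\cE)=k-1$ and $\rank\cE=\binom k2-d$. If all summands of $\cE$ are ample, then $e_\cE=d$. Otherwise $(*)$ shows that $\cE$ is $\wedge^{k-1}\cS^*$ or $\wedge^{k-1}\cQ$. Then $t_\cE(O_j)=0$ for $j<k-1$, and
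\[
e(k-1)=(k-1)^2-\binom k2-1=\binom k2-k=d.
\]
So again $e_\cE=d$, and $\cF$ is good. By Proposition \ref{prop:lef}, $Z$ has as many components as the zero locus of $\Sym^2\cS^*$ in $G(k,2k)$, namely two.

\medskip
In the first three cases $e(1)\ge1$. Then $e_\cF\ge1$ by \eqref{eq:A}, so $Z$ is connected. Together with Corollary \ref{cor:good}, this proves Theorem \ref{thm:main} in type $A$.

\section{Complete intersections in isotropic Grassmannians}\label{sec:BCD}

Let $G$ be $Sp(n)$ or $Spin(n)$, of rank $m$. We may assume that $\cF$ has no ample summand.

This assumption excludes $X=D_m/P_m$ with $m\ge4$. Indeed, by $(*)$ a non-ample summand there is $\cS^*$ or $\cE_{\varpi_{m-1}}$, and a general section of $\cS^*$ has no zeros. So $c_1(\cE_{\varpi_{m-1}})=m-2$ divides $\iota=2m-2$. This gives $m=4$ and $r=12>N$.

Thus $X$ is the variety of all isotropic $k$-planes in $\C^n$, with $k\le m-2$ in type $D$. Write weights in the standard coordinates $\lambda=(\lambda_1,\dots,\lambda_m)$. We decompose $\cF=\cF_1\oplus\cF_2$ as follows. The summands of $\cF_1$ have $\lambda_k=0$, so they are the bundles $S_\lambda\cS^*$. Those of $\cF_2$ have $\lambda_k=\lambda_{k+1}=c$ for some $c>0$.

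If $\cF_2=0$, then $Z$ is a complete intersection in $G(k,n)$ with respect to $\cF_1\oplus\wedge^2\cS^*$ or $\cF_1\oplus\Sym^2\cS^*$, and Section \ref{sec:A} applies. It remains to show the following.

\begin{prop}\label{prop:BCD}
If $\cF_2\ne0$, then $e_{\cF_2}\ge\min\{3,d-1\}$.
\end{prop}

The rest of this section is the proof. Put $\ve=n-2k$. In the orthogonal case $\ve\ge3$; we set $u=\ve$ and have $\iota=u+k-1$. In the symplectic case we set $u=\ve+1$ and have $\iota=u+k$. In both cases $N=ku+\binom k2$. For $k=1$ there is no non-trivial module of $Spin(\ve)$ or $Sp(\ve)$ of dimension at most $N-3$. So $k\ge2$.

Let $b$ be the number of summands $\Sym^a\cS^*$ with $a\ge1$, and put $v=u-b$ and $r_2=\rank\cF_2$. Then
\begin{equation}\label{eq:v}
v\ge0,\qquad r_2\le2(v+k-1),\qquad d+r_2\le kv+\binom k2.
\end{equation}
For the first inequality, if all these summands are $\cS^*$, then $b\le u$ because $Z\ne\emptyset$. Otherwise $b+k\le c_1(\cF_1)<\iota$. The second follows from $c_1(\cF_2)\le\iota-b$, since the summands of $\cF_2$ have slope at least $1/2$, and at least $1$ in the symplectic case. The third follows from $\rank\cF_1\ge kb$.

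Let $O$ be an orbit other than the diagonal with $t_2:=t_{\cF_2}(O)>0$. We have
\[
w\varpi_k=(1^j,0^i,(-1)^h;1^{i-1},\pm1,0,\dots,0),\qquad i+j+h=k,
\]
where exactly $i$ entries after the semicolon are non-zero. For a summand of $\cF_2$ contributing to $t_2$, the condition $(\lambda,\varpi_k-w\varpi_k)=0$ of Lemma \ref{lem:face} forces $h=0$ and
\begin{equation}\label{eq:const}
\lambda_{j+1}=\dots=\lambda_{k+i-1}=\pm\lambda_{k+i}=c.
\end{equation}
So $O$ consists of pairs for which $\dim(\cS_x\cap\cS_y)=j=k-i$ and $\cS_x+\cS_y$ is isotropic, with $1\le i\le\ve/2$. For fixed $x$, the choices of the intersection, of the sum, and of $\cS_y$ depend on $ij$, $i(u-2i)+\binom i2$ and $i^2$ parameters. Hence $\codim O=ju+\binom j2+i^2$, and
\[
e(O)=\phi(j)+i^2-t_2,\qquad\phi(j)=ju+\binom j2-\sum_{S_\lambda\cS^*\subset\cF_1}\dim S_\lambda\C^j.
\]
Note that $\phi(1)=v$ and $\phi(k)=d+r_2$.

By Lemma \ref{lem:face}, the weights counted by $t_2$ have the same non-zero coordinates as $\lambda$ in the positions $k+1,\dots,k+i$. Changing signs by the Weyl group of the Levi subgroup, we obtain
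\begin{equation}\label{eq:t2}
t_2\le r_2/2^i,\quad\text{except that}\quad t_2\le r_2/2^{i-1}\ \text{ in type $D$ with $\ve=2i$.}
\end{equation}
In the latter case $i\ge2$. So $t_2\le r_2/2$ always holds.

\subsection{The case of \texorpdfstring{$i<k$}{i<k}}
Put $q=j(j-1)/(k(k-1))$. Since $ij\ge k-1$ and $v\ge0$, Lemma \ref{lem:concave} gives
\begin{equation}\label{eq:iso}
e(O)\ge v+i^2+qd-\bigl(\tfrac12-q\bigr)r_2.
\end{equation}

Let $i=1$, so that $q=(k-2)/k$. If $k\ge4$, then $e(O)\ge1+d/2>2$. If $k=3$, then $r_2\le3v$ by \eqref{eq:v}, and $e(O)\ge2+r_2/6>2$. If $k=2$, then $r_2\le2v+1-d$, and $e(O)\ge(d+1)/2$. As $e(O)$ is an integer, these bounds suffice.

Let $i\ge2$. If $q\ge1/2$, then $e(O)\ge4$. Otherwise we insert $r_2\le2(v+k-1)$ in \eqref{eq:iso} and get
\[
e(O)\ge i^2-(1-2q)(k-1)+qd=i^2-4i-1+k+\frac{2i(i+1)}k+qd.
\]
For $i\ge3$ this is at least $k+24/k-4>2$. For $i=2$ it is $k+12/k-5+qd$, which exceeds $2$ when $k\ge4$.

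There remains $(i,k)=(2,3)$, where $e(O)=v+4-t_2\ge2$. Equality requires $t_2=r_2/2=v+2$. Then \eqref{eq:t2} shows that $G$ is of type $D$ and $\ve=4$, so $v\le4$. By \eqref{eq:v} we get $d\le v-1\le3$, and $e(O)=2$ is sufficient.

\subsection{The case of \texorpdfstring{$i=k$}{i=k}}
Now $\ve\ge2k$ and $e(O)=k^2-t_2$. By \eqref{eq:const}, a contributing summand corresponds to a module $M$ of $Sp(\ve)$ or $Spin(\ve)$ which is neither trivial nor the vector module. Its first Chern class is $c\dim M\le\iota$.

Let $\ve=4$. Then $k=2$, and each summand contributes at most $1$. In the symplectic case $\iota=7$ and $c\dim M\ge5$, so $t_2\le1$. In the orthogonal case $\iota=5$ and $r\le6$. The possible values of $(\rank,c_1)$ for a non-ample summand are $(2,1)$, $(3,3)$ and $(4,4)$. So $\cF$ consists of one summand of type $(2,1)$ and one of type $(4,4)$. The latter does not satisfy \eqref{eq:const}, so again $t_2\le1$.

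Let $\ve\ge5$. An irreducible module other than the trivial, vector and spin modules has $c\ge1$. Its dimension is at least $10$ for $Spin(5)$ and $Spin(6)$, and at least $\binom\ve2-1$ otherwise. This exceeds $\iota$, because $k\le\ve/2$. Hence $G$ is orthogonal and $M$ is a spin or half-spin module, with $c=1/2$. The bound $\dim M\le2\iota$ gives $\ve\le12$, and $\ve\le10$ if $k=2$.

If $k\ge3$, we use \eqref{eq:t2} and $r_2\le2\iota$. They give $t_2\le2(k+11)/2^k$ for $\ve>2k$, and $t_2\le2(3k-1)/2^{k-1}$ for $\ve=2k$. So $t_2\le4$ and $e(O)\ge5$.

Finally let $k=2$, and suppose $t_2\ge2$. By \eqref{eq:t2}, applied to the contributing summands, their total $c_1$ is at least $4$. It is at least $8$ if $\ve\ge9$. So the other summands have total $c_1\le\min\{\ve-3,5\}$. A summand of $\cF_2$ with slope greater than $1/2$ has $c_1\ge\ve$ if $c\ge1$, and $c_1\ge8$ if $c=1/2$, so it cannot occur. Therefore all summands of $\cF$ have slope $1/2$, except for at most one copy of $\Sym^2\cS^*$. This gives $r\ge2\iota-3=N-2$, contrary to $d\ge3$. Thus $t_2\le1$ and $e(O)\ge3$, which proves Proposition \ref{prop:BCD}.

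\section{Complete intersections in exceptional Grassmannians}\label{sec:EFG}

In this section, we finish the proof of Theorem \ref{thm:main} with the following.

\begin{prop}\label{prop:EFG}
If $G$ is of exceptional type, then $\cF$ is good.
\end{prop}

\begin{proof}
We may assume that $\cF$ has no ample summand, and by symmetry we omit $E_6/P_5$ and $E_6/P_6$. For ten of the varieties, the table below gives $(\rank,c_1)$ for all non-trivial non-ample $\cE_\lambda$ with $\rank\le N-3$ and $c_1\le\iota$.
\[
\begin{array}{cccc|cccc}
X&N&\iota&(\rank,c_1)&X&N&\iota&(\rank,c_1)\\
\hline
G_2/P_1&5&5&(2,3)&E_6/P_2&21&11&(6,3)\\
G_2/P_2&5&3&(2,1)&E_7/P_1&33&17&(12,6)\\
F_4/P_1&15&8&(6,3)&E_7/P_7&27&18&\text{none}\\
F_4/P_4&15&11&(7,7)&E_8/P_1&78&23&(14,7)\\
E_6/P_1&16&12&(10,5)&E_8/P_8&57&29&\text{none}
\end{array}
\]
No sum of these bundles has $c_1=\iota$ and rank at most $N-3$. So $X$ is one of the varieties in Table \ref{tb:EF}, and we show that $e_\cF\ge3$.

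Let $O$ be an orbit other than the diagonal with $t_\cF(O)>0$. Its set $J$ is a proper subset of the Dynkin diagram, by Lemma \ref{lem:face}. For $i\notin J$ we have $O\subset G\cdot(P_io\times P_io)$, and therefore
\begin{equation}\label{eq:kappa}
\codim O\ge\kappa_i:=2N-\dim G/P_i-2\dim P_i/(P_i\cap P_k).
\end{equation}
Let $\kappa'$ be the minimum of $\kappa_i$ over the end nodes $i\ne k$. Let $\kappa''$ be the minimum over $i\in\{3,m-1\}\setminus\{k\}$ for $E_m$, and over $i\in\{2,3\}\setminus\{k\}$ for $F_4$. Table \ref{tb:EF} lists these numbers. It also gives a number $\tau$ and all non-zero dominant weights whose slope \eqref{eq:slope} is less than $1/\tau$.

\begin{table}[ht]
\centering
\begin{tabular}{crrrcl}
\toprule
$X$&$\iota$&$\kappa'$&$\kappa''$&$\tau$&slope $<1/\tau$\\
\midrule
$F_4/P_2$&5&11&16&2&$\varpi_4$\\
$F_4/P_3$&7&11&16&3/2&$\varpi_4$\\
$E_6/P_3$&9&8&13&3/2&$\varpi_1,\varpi_2,\varpi_6$\\
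$E_6/P_4$&7&12&21&2&$\varpi_1,\varpi_6$\\
$E_7/P_2$&14&15&22&4/3&$\varpi_1,\varpi_7$\\
$E_7/P_3$&11&17&26&2&$\varpi_7$\\
$E_7/P_4$&8&21&34&3&$\varpi_7$\\
$E_7/P_5$&10&23&35&3&none\\
$E_7/P_6$&13&17&21&4/3&$\varpi_1,\varpi_7$\\
$E_8/P_2$&17&43&59&3&none\\
$E_8/P_3$&13&45&63&4&none\\
$E_8/P_4$&9&49&71&5&none\\
$E_8/P_5$&11&51&75&4&none\\
$E_8/P_6$&14&53&72&3&none\\
$E_8/P_7$&19&46&48&2&none\\
\bottomrule
\end{tabular}
\medskip
\caption{The remaining exceptional Grassmannians}\label{tb:EF}
\end{table}

We claim that $t_{\cE_\lambda}(O)\le\tau c_1(\cE_\lambda)$ for every summand, so that $t_\cF(O)\le\tau\iota$. This is clear if the slope is at least $1/\tau$. For each $\lambda$ in the last column, the weights $\mu$ of $\cE_{\lambda,o}^*$ are minuscule weights or roots of minimal length other than $\alpha_k$. So $\langle\mu,\alpha_k^\vee\rangle\in\{0,1\}$. These numbers add up to $c_1(\cE_\lambda)$, and by Lemma \ref{lem:face} they vanish for the weights counted by $t_{\cE_\lambda}(O)$. Thus $t_{\cE_\lambda}(O)\le\rank\cE_\lambda-c_1(\cE_\lambda)$. All these $\lambda$ have slope at least $1/(\tau+1)$, and the claim follows.

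Assume $X\ne E_6/P_3$. Suppose first that $J$ omits a node which is not an end node. Since $J$ is connected, it omits one of the nodes defining $\kappa''$. Hence $e(O)\ge\kappa''-\tau\iota\ge3$. Otherwise $J^\perp=\emptyset$, so $t_\cF(O)$ is at most the number of irreducible summands of $\cF$. This gives $e(O)\ge\kappa'-\iota\ge3$, except on $E_7/P_2$. There every summand has $c_1\ge3$, so $e(O)\ge15-4$.

Finally let $X=E_6/P_3$, where $(\kappa_1,\kappa_2,\kappa_4,\kappa_5,\kappa_6)=(14,13,17,13,8)$. If $4\notin J$, then $e(O)\ge17-\tau\iota\ge3$. If $4\in J$, then $J^\perp\subset\{6\}$. For a summand $\cE_\lambda$ with $a=\langle\lambda,\alpha_6^\vee\rangle$ we then have
\[
t_{\cE_\lambda}(O)\le a+1\le\max\{1,2a\}\le c_1(\cE_\lambda).
\]
So $t_\cF(O)\le9$, and $e(O)\ge13-9$ unless $J=\{1,\dots,5\}$. For this last $J$, only the bundles $\cE_{a\varpi_6}$ contribute. Each contributes $1$ and has $c_1\ge2$, so $e(O)\ge8-4$.
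\end{proof}

\end{document}
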